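\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{{\rm e}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\all}[2]{\{\,{#1}\,:\,{#2}\,\}}

\DeclareMathOperator{\Hdist}{Hdist}
\DeclareMathOperator{\Mdist}{Mdist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Sharp spectral perturbation bounds for compact operators]
{Sharp spectral perturbation bounds for compact operators on a Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
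For an arbitrary sequence $w$ decreasing to zero we determine, up to
absolute constants, how far the spectrum of a Hilbert space operator with
singular values bounded by $w$ can move under a perturbation of given norm.
The bound is explicit. It controls the Hausdorff distance of the spectra
without any assumption on the perturbed operator and, if that operator is
compact, it controls a matching of the eigenvalues with multiplicities.
For exponential and stretched exponential sequences we find the worst case
up to a factor $1+o(1)$.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a compact operator depends continuously on the operator,
but in the absence of normality the dependence can be very weak. Anyone who
computes eigenvalues by passing to a finite rank approximation therefore
needs a modulus of continuity, preferably one built from accessible data
such as singular values. G\"uven and Bandtlow \cite{GB20} gave such a
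modulus for every rate of decay of the singular values. In this article we
ask for the best one.

Some notation is needed to state the problem. Let $d(z,\sigma)$ be the
distance from $z\in\C$ to a compact set $\sigma\subset\C$, and put
\[
\hat d(\sigma_1,\sigma_2)=\sup_{z\in\sigma_1}d(z,\sigma_2)\,,\qquad
\Hdist(\sigma_1,\sigma_2)
=\max\{\hat d(\sigma_1,\sigma_2),\hat d(\sigma_2,\sigma_1)\}\,.
\]
Applied to the spectra of two operators, these quantities are called the
\emph{spectral variation} and the \emph{spectral distance}. Given a sequence
$w$ decreasing to zero and an infinite-dimensional Hilbert space $H$, let
$U_w(H)$ consist of the compact operators $A$ on $H$ whose singular values
satisfy $s_k(A)\leq w_k$ for all $k$. The main theorem of \cite{GB20}
(Theorem~6.2 there) yields upper bounds for
\begin{align*}
\hat\Delta_w(\epsilon)&=\sup\all{\hat d(\sigma(B),\sigma(A))}
 {A\in U_w(H),\ B\text{ bounded},\ \norm{A-B}\leq\epsilon}\,,\\
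\Delta_w(\epsilon)&=\sup\all{\Hdist(\sigma(A),\sigma(B))}
 {A,B\in U_w(H),\ \norm{A-B}\leq\epsilon}\,.
\end{align*}

We shall determine both functions up to absolute constants. Writing
\[
\bar w_n=(w_1\cdots w_n)^{1/n}\,,\qquad
W_n=\prod_{k=1}^{n-1}\max\{w_k,\bar w_n\}\,,\qquad
\omega_w(\epsilon)=\max_{n\in\N}\,(\epsilon W_n)^{1/n}\,,
\]
we prove that, for every $w$ and every $\epsilon>0$,
\[
\tfrac1{16}\,\omega_w(\epsilon)\leq\hat\Delta_w(\epsilon)
\leq16\,\omega_w(\epsilon)\,.
\]
The same holds for $\Delta_w$, with other constants, once $\epsilon W_n$ is
replaced by $\min\{\epsilon,w_n\}W_n$. Moreover, $228\,\omega_w(\epsilon)$
bounds the spectral distance of $A\in U_w(H)$ and \emph{any} bounded $B$ with
$\norm{A-B}\leq\epsilon$. If $B$ is compact, it also bounds the distance of
the eigenvalues matched with their multiplicities. In an approximation
scheme it is thus enough to know the singular values of the approximant.

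For $w_k=\exp(-ak^\alpha)$ both $\hat\Delta_w/\omega_w$ and
$\Delta_w/\omega_w$ tend to $1$ as $\epsilon\downarrow0$. For example, if
$w_k=\e^{-ak}$, then
\begin{equation}\label{eq:geometric}
\Delta_w(\epsilon)=(1+o(1))
\exp\Bigl(-\sqrt{\tfrac32\,a\abs{\log\epsilon}}\,\Bigr)
\quad\text{as $\epsilon\downarrow0$}\,.
\end{equation}
To leading order in the exponent, the bound of \cite{GB20} has $\frac14$ in
place of $\frac32$, and the best earlier bound known to us, that of
\cite{BG15}, has $1$ (see Remark~\ref{rem:compare}).

Most previous work in infinite dimensions follows Henrici \cite{Hen62} in
splitting the operator into a normal and a quasi-nilpotent part. This is the
route taken by Gil' \cite{Gil03} and Bandtlow \cite{Ban04} for Schatten
classes, by Pokrzywa \cite{Pok85} for normed ideals, by Bandtlow \cite{Ban08}
for exponential classes, in \cite{GB20} for general weights, and recently by
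Maqbool and Raza \cite{MR26} for Schatten classes of variable exponent.
Closer to our method is that of Bandtlow and G\"uven \cite{BG15}, who extended
Elsner's determinant argument \cite{Els85} to trace class operators.

Our approach is also based on determinants, but needs no summability. We
split the operator into a finite rank part and a part of small norm, and
study the associated perturbation determinant. This device has been used to
count eigenvalues by Demuth, Hanauska, Hansmann and Katriel \cite{DHHK15};
see also Nevanlinna \cite{Nev00} for the growth of resolvents as meromorphic
functions. The point here is to split at the right index, at which the
classical Blaschke--Harnack lower bound for the determinant costs only a
constant factor in the final result. To pass to matchings we use Chebyshev
polynomials, as Phillips \cite{Phi90} and Bhatia, Elsner and Krause
\cite{BEK90} did for matrices. The extremal examples are triangular matrices
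with constant diagonal and prescribed singular values. Such matrices exist by
a theorem of Horn \cite{Hor54}. We build them with the rotations of Jiang,
Hager and Li \cite{JHL05}, and what we add is control of the superdiagonal.

After recalling some standard facts in Section~\ref{sec:prelim}, we study
$\omega_w$ in Section~\ref{sec:moduli}. Section~\ref{sec:general} contains
resolvent bounds for arbitrary weights, which are refined for particular
weights in Section~\ref{sec:particular}. The upper bounds for the spectral
distance (Theorem~\ref{th:main}) are proved in Section~\ref{sec:distance} and
their sharpness (Theorem~\ref{th:sharp}) in Section~\ref{sec:sharp}. The last
section brings in the departure from normality, on which the bound of
\cite{GB20} also depends.

\section{Preliminaries}\label{sec:prelim}

Throughout, $H\neq\{0\}$ is a separable complex Hilbert space and $L(H)$ is
the algebra of bounded operators on $H$. For $z$ in the resolvent set
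$\rho(A)$ of $A\in L(H)$ we put $R(A;z)=(zI-A)^{-1}$. A Neumann series gives
the observation of Bauer and Fike \cite{BF60} that
\begin{equation}\label{eq:BF}
\norm{A-B}\norm{R(A;z)}\geq1\quad(\forall z\in\sigma(B)\cap\rho(A))\,.
\end{equation}
Hence, if $\norm{A-B}<\epsilon$, then $\sigma(B)$ lies in the
\emph{pseudospectrum}
\[
\sigma_\epsilon(A)=\sigma(A)\cup\all{z\in\rho(A)}{\norm{R(A;z)}>1/\epsilon}\,,
\]
which is a bounded open set.

The eigenvalues $\lambda_k(A)$ of a compact operator are listed by decreasing
modulus and with algebraic multiplicity. This sequence and the sequence of
singular values are continued by zeros if necessary. We use the inequalities
$s_k(XAY)\leq\norm Xs_k(A)\norm Y$ and $s_k(A+B)\leq s_k(A)+\norm B$ without
comment. Weyl's inequality (see \cite[Chapter~II]{GK69}) implies
\begin{equation}\label{eq:weyl}
\abs{\lambda_n(A)}^n\leq s_1(A)\cdots s_n(A)\quad(\forall n\in\N)\,.
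\end{equation}

An invertible $N\times N$ matrix $M$ satisfies
\begin{equation}\label{eq:adj}
\abs{\det M}\,\lVert M^{-1}\rVert=s_1(M)\cdots s_{N-1}(M)\,.
\end{equation}
If $X$ has finite rank, then by restricting to a finite-dimensional subspace
containing the ranges of $X$ and $X^*$ we obtain the familiar bounds
\begin{equation}\label{eq:det}
\abs{\det(I-X)}\leq\prod_k(1+s_k(X))\,,\quad
\abs{\det(I-X)}\,\lVert(I-X)^{-1}\rVert\leq\prod_k(1+s_k(X))\,,
\end{equation}
the second provided that $I-X$ is invertible.

Finally, we need the Weinstein--Aronszajn formula
\cite[Chapter~IV, \S6]{Kat76} in the following form. If $A=K+F$, where
$\norm K\leq t$ and $F$ has finite rank, then the zeros of $\det(I-R(K;z)F)$
in $\abs z>t$ are the eigenvalues of $A$ in that region, and the order of a
zero is the algebraic multiplicity of the eigenvalue.

\section{Moduli associated with a weight}\label{sec:moduli}

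We begin with the functions in which our bounds will be expressed.

\begin{definition}
A \emph{weight} is a sequence $w_1\geq w_2\geq\cdots\geq0$ with $w_1>0$ and
$w_k\to0$. We let $U_w(H)$ be the set of compact $A\in L(H)$ with
$s_k(A)\leq w_k$ for all $k\in\N$. As in \cite{GB20}, we put
$\bar w_n=(w_1\cdots w_n)^{1/n}$ and $\dot w=(w_1,w_1,w_2,w_2,\ldots)$. Let
\[
W_n=W_n(w)=\prod_{k=1}^{n-1}\max\{w_k,\bar w_n\}\quad(n\in\N)\,,
\]
so that $W_1=1$. For $\epsilon\geq0$ define
\[
\omega_w(\epsilon)=\sup_{n\in\N}\,(\epsilon W_n)^{1/n}\,,\qquad
\omega^\circ_w(\epsilon)=\sup_{n\in\N}\,(\min\{\epsilon,w_n\}W_n)^{1/n}\,.
\]
For $N\in\N\cup\{\infty\}$ we write $\omega_{w,N}(\epsilon)$ for the first
supremum restricted to $n\leq N$. We call $n$ a \emph{maximising index} for
$\epsilon$ if $\omega_w(\epsilon)=(\epsilon W_n)^{1/n}$.
\end{definition}

If $m$ is the number of indices $k<n$ with $w_k>\bar w_n$, then, with
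$0^0=1$,
\begin{equation}\label{eq:m}
W_n=w_1\cdots w_m\,\bar w_n^{\,n-1-m}\,.
\end{equation}

\begin{remark}
The set $U_w(H)$ is the unit ball of the compactness class $E_w(H)$ of
\cite{GB20}. Nothing is lost by working with it, since weights can be
rescaled. Indeed, every compact $A\neq0$ lies in $U_w(H)$ for $w_k=s_k(A)$.
\end{remark}

\begin{lemma}\label{lem:omega}
Let $w$ be a weight and let $K\geq1$.
\begin{itemize}
\item[(i)] We have $W_n^{1/n}\to0$, so both suprema above are attained.
Moreover, $\omega_w(\epsilon)\to0$ as $\epsilon\downarrow0$.
\item[(ii)] If $w_n\leq\epsilon$, then
$\omega_w(\epsilon)=\omega_{w,n}(\epsilon)$.
\item[(iii)] We have $\omega_{w,N}(K\epsilon)\leq K\omega_{w,N}(\epsilon)$.
\item[(iv)] If all $w_k$ are positive, then, as $\epsilon\downarrow0$, the
maximising indices tend to infinity and
$\omega_w(K\epsilon)/\omega_w(\epsilon)\to1$.
\item[(v)] We have $W_n\leq\dot w_1\cdots\dot w_{n-1}$ for every $n\in\N$.
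\end{itemize}
\end{lemma}

\begin{proof}
For $l\geq n$ we have $w_l\leq\bar w_l\leq\bar w_n$, and so
$W_l\leq W_n\bar w_n^{\,l-n}$. It follows that
$\limsup_l W_l^{1/l}\leq\bar w_n$ and
\[
\omega_w(\epsilon)\leq\max\{\omega_{w,n}(\epsilon),\bar w_n\}
\quad(\forall n\in\N)\,.
\]
Since $\bar w_n\to0$, this proves (i). It also proves (ii), because
$w_n\leq\epsilon$ implies $\bar w_n^{\,n}\leq w_nW_n\leq\epsilon W_n$.
Assertion (iii) is clear.

For (iv), note that $(\epsilon W_n)^{1/n}=o((\epsilon W_{n+1})^{1/(n+1)})$ for
each fixed $n$, and that
$\omega_w(\epsilon)\leq\omega_w(K\epsilon)\leq K^{1/n}\omega_w(\epsilon)$ if
$n$ is a maximising index for $K\epsilon$.

Lastly, (\ref{eq:m}) gives $W_n\leq(w_1\cdots w_m)(w_1\cdots w_{n-1-m})$. This
is a product of $n-1$ terms of $\dot w$ with distinct indices, and (v) follows.
\end{proof}

\section{General resolvent bounds}\label{sec:general}

The aim of this section is to show that, well outside the disc of radius
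$\bar w_n$, the resolvent of an operator in $U_w(H)$ obeys almost the same
bound as that of an $n\times n$ matrix. We first record a version of the
classical minimum modulus estimate.

\begin{lemma}\label{lem:minmod}
Let $0<t\leq b$ and $n\in\N$. Let $f$ be holomorphic on
$\{\abs z>t\}\cup\{\infty\}$ with $f(\infty)=1$ and $\abs f\leq(2b/t)^n$.
Suppose that $f$ has finitely many zeros $\mu_j$, listed with multiplicity.
Then, for $r=\abs z>b$,
\[
\abs{f(z)}\geq\exp\left(-\frac{2nb}{r-b}\right)
\prod_{\abs{\mu_j}>b}\frac{\abs{z-\mu_j}}{r+b}\,.
\]
\end{lemma}

\begin{proof}
Put $L=\log(2b/t)$, $x_j=\log(\abs{\mu_j}/t)>0$ and $\mu_j^*=t^2/\bar\mu_j$.
The Blaschke factors
\[
\beta_j(z)=\e^{-x_j}\,\frac{z-\mu_j}{z-\mu_j^*}
\]
have modulus one on $\abs z=t$. By the maximum principle, the harmonic function
$h=nL-\log\lvert f/\prod_j\beta_j\rvert$ is non-negative on
$\{\abs z>t\}\cup\{\infty\}$, and $h(\infty)=nL-\sum_jx_j$. Harnack's
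inequality gives $h(z)\leq\frac{r+t}{r-t}h(\infty)$. Assuming, as we may, that
$f(z)\neq0$, we obtain
\begin{equation}\label{eq:harnack}
\begin{split}
-\log\abs{f(z)}&=h(z)-h(\infty)
 +\sum_j\log\frac{\lvert z-\mu_j^*\rvert}{\abs{z-\mu_j}}\\
&\leq\frac{2t}{r-t}\,h(\infty)
 +\sum_j\log\frac{\lvert z-\mu_j^*\rvert}{\abs{z-\mu_j}}\,.
\end{split}
\end{equation}

Let $\kappa=2b/(L(r-b))$. Since $2tL\leq t\e^L=2b$, we have
$2t/(r-t)\leq\kappa$. If $\abs{\mu_j}\leq b$, then $x_j\leq L$, and the
convexity of $\sinh$ on $[0,L]$ yields
\[
\log\frac{\lvert z-\mu_j^*\rvert}{\abs{z-\mu_j}}
\leq\frac{\lvert\mu_j-\mu_j^*\rvert}{r-b}
=\frac{2t\sinh x_j}{r-b}
\leq\frac{2t\sinh L}{L(r-b)}\,x_j\leq\kappa x_j\,.
\]
For the other zeros we use $\lvert z-\mu_j^*\rvert\leq r+b$. Thus
(\ref{eq:harnack}) implies
\[
-\log\abs{f(z)}\leq\kappa nL
+\sum_{\abs{\mu_j}>b}\log\frac{r+b}{\abs{z-\mu_j}}\,,
\]
which is the assertion.
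\end{proof}

All our upper bounds rest on the next result.

\begin{theorem}\label{th:elsner}
Let $A\in U_w(H)$, let $n\in\N$ and let $b>0$ satisfy $b\geq\bar w_n$. Then,
for $z\in\rho(A)$ with $r=\abs z>b$,
\[
\norm{R(A;z)}\leq\frac1r\exp\left(\frac{4nb}{r-b}\right)
\prod_{k=1}^{n-1}\left(1+\frac{w_k}r\right)
\prod_{\abs{\lambda_j(A)}>b}\frac r{\abs{z-\lambda_j(A)}}\,.
\]
The last product has at most $n-1$ factors.
\end{theorem}

\begin{proof}
The last statement follows from (\ref{eq:weyl}). By adding a zero summand to
$A$ we may assume that $\dim H=\infty$. Choose $t>0$ such that
\begin{equation}\label{eq:t}
w_n\leq t\leq b\quad\text{and}\quad t\prod_{k=1}^{n-1}(t+w_k)\leq(2b)^n\,.
\end{equation}
If $w_n>0$ we can take $t=w_n$, and otherwise any sufficiently small $t$.

Let $P$ be the orthogonal projection onto the span of $n-1$ orthonormal
eigenvectors of $A^*A$ belonging to $s_1(A)^2,\ldots,s_{n-1}(A)^2$, and let
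$Q=I-P$. Then $\norm{AQ}\leq t$, and the ranges of $AP$ and $AQ$ are
orthogonal. For $\abs\zeta>t$ put
\[
X(\zeta)=R(AQ;\zeta)AP\,,\qquad f(\zeta)=\det(I-X(\zeta))=\det(I-PX(\zeta))\,,
\]
where the last equality holds because $X(\zeta)=X(\zeta)P$. The function $f$
is holomorphic with $f(\infty)=1$, and its zeros are the finitely many
eigenvalues of $A$ of modulus greater than $t$.

If $y=X(\zeta)x$, then $\zeta y=APx+AQy$. By orthogonality,
\[
\abs\zeta^2\norm y^2=\norm{APx}^2+\norm{AQy}^2
\leq\norm{APx}^2+\abs\zeta^2\norm{Qy}^2\,.
\]
Hence $\norm{PX(\zeta)x}\leq\norm{APx}/\abs\zeta$ for every $x\in H$, so
$s_k(PX(\zeta))\leq w_k/t$. As $PX(\zeta)$ has rank less than $n$, it follows
from (\ref{eq:det}) and (\ref{eq:t}) that $\abs f\leq(2b/t)^n$.
Lemma~\ref{lem:minmod} and the inequality $(r+b)/r\leq\exp(b/(r-b))$ now give
\begin{equation}\label{eq:lower}
\abs{f(z)}\geq\exp\left(-\frac{3nb}{r-b}\right)
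\prod_{\abs{\lambda_j(A)}>b}\frac{\abs{z-\lambda_j(A)}}r\,.
\end{equation}
On the other hand, $R(A;z)=(I-X(z))^{-1}R(AQ;z)$, so (\ref{eq:det}) yields
\[
\abs{f(z)}\norm{R(A;z)}
\leq\frac1{r-b}\prod_{k=1}^{n-1}\left(1+\frac{w_k}{r-b}\right)
\leq\frac1r\left(\frac r{r-b}\right)^n
\prod_{k=1}^{n-1}\left(1+\frac{w_k}r\right).
\]
Since $r/(r-b)\leq\exp(b/(r-b))$, division by (\ref{eq:lower}) completes the
proof.
\end{proof}

The numbers $W_n$ appear when $n$ is taken as small as possible. For $u>1$ let
\[
\phi(u)=(u+1)\,\e^{4/(u-1)}\,.
\]
The derivative of $\phi$ has the sign of $u^2-6u-3$, so $\phi$ first decreases
and then increases. Evaluating at $4$, $7$ and $12$ we find
\begin{equation}\label{eq:phi}
\phi(7)<16\,,\qquad\phi(u)<19\quad(\forall u\in[4,12])\,.
\end{equation}

\begin{proposition}\label{prop:poly}
Let $A\in U_w(H)$ and $b>0$. There is a monic polynomial $\psi$ of degree $l$,
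where $1\leq l\leq\dim H$, with all its zeros in $\sigma(A)\cup\{0\}$ and such
that
\[
\abs{\psi(z)}\norm{R(A;z)}\leq\phi(\abs z/b)^l\,W_l
\quad(\forall z\in\rho(A)\text{ with }\abs z\geq4b)\,.
\]
\end{proposition}

\begin{proof}
Let $n$ be the least index with $\bar w_n\leq b$. Write $r=\abs z=ub$ and
$\tau=\e^{4/(u-1)}$, and note that $1<\tau<4\leq u$. By the choice of $n$,
\begin{equation}\label{eq:rw}
r+w_k\leq(u+1)\max\{w_k,\bar w_l\}\quad(\forall k\in\N,\ \forall l<n)\,.
\end{equation}
If $\dim H<n$, take $l=\dim H$ and $\psi(z)=\det(zI-A)$. The assertion then
follows from (\ref{eq:adj}) and (\ref{eq:rw}).

Now let $n\leq\dim H$. Let $\psi_0$ be the monic polynomial of degree $n-1$
whose zeros are the eigenvalues of $A$ of modulus greater than $b$, supplemented
by zeros at the origin. Theorem~\ref{th:elsner} states that
\begin{equation}\label{eq:psi0}
\abs{\psi_0(z)}\norm{R(A;z)}\leq\frac{\tau^n}r\prod_{k=1}^{n-1}(r+w_k)\,.
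\end{equation}
If $n=1$ or $w_{n-1}\geq b$, then $r+w_k\leq(u+1)w_k$ for $k<n$, and we can
take $l=n$ and $\psi(z)=z\psi_0(z)$. Otherwise take $l=n-1$ and $\psi=\psi_0$.
Then $(r+w_l)/r\leq(u+1)/u$, so by (\ref{eq:rw}) the right-hand side of
(\ref{eq:psi0}) is at most $(\tau/u)\phi(u)^lW_l\leq\phi(u)^lW_l$.
\end{proof}

We can now bound both the resolvent and the components of the pseudospectrum.

\begin{theorem}\label{th:resolvent}
Let $A\in U_w(H)$ and $N=\dim H\leq\infty$.
\begin{itemize}
\item[(i)] If $d=d(z,\sigma(A)\cup\{0\})>0$, then
\[
\norm{R(A;z)}\leq\max_{n\in\N}\frac{16^nW_n}{d^n}\,.
\]
\item[(ii)] For $\epsilon>0$, every connected component of
$\sigma_\epsilon(A)$ has diameter at most $228\,\omega_{w,N}(\epsilon)$.
\end{itemize}
\end{theorem}

\begin{proof}
For (i), apply Proposition~\ref{prop:poly} with $b=\abs z/7$, and use
(\ref{eq:phi}) and $\abs{\psi(z)}\geq d^l$.

For (ii), let $G$ be a component. Put $\Omega=\omega_{w,N}(\epsilon)$,
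$r_0=\sup_{z\in G}\abs z$ and $G'=\all{z\in G}{\abs z\geq r_0/3}$. Let
$\psi(z)=\prod_{j=1}^l(z-\mu_j)$ be given by Proposition~\ref{prop:poly} with
$b=r_0/12$. By (\ref{eq:phi}),
\[
\abs{\psi(z)}\leq19^l\epsilon W_l\leq(19\,\Omega)^l
\]
on $G'\cap\rho(A)$. The same then holds on $G'$, since the non-zero points of
$\sigma(A)$ are isolated.

Fix $z_0\in\C$ and suppose that $\all{\abs{z-z_0}}{z\in G'}$ contains an
interval of length $s$. The monic polynomial $\prod_j(x-\abs{\mu_j-z_0})$ has
modulus at most $\abs{\psi(z)}$ at $x=\abs{z-z_0}$. By Chebyshev's theorem, the
supremum of its modulus over the interval is at least $2(s/4)^l$. Therefore
$s\leq76\,\Omega$.

If $G'=G$, we let $z_0$ range over the connected set $G$ and obtain
$\diam G\leq76\,\Omega$. If not, the moduli of the points of $G'$ cover
$[r_0/3,r_0)$. Taking $z_0=0$ gives $2r_0/3\leq76\,\Omega$, and so
$\diam G\leq2r_0\leq228\,\Omega$.
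\end{proof}

\section{Resolvent bounds for particular classes}\label{sec:particular}

For weights that decay quickly and regularly, the number $16$ in
Theorem~\ref{th:resolvent} can be brought arbitrarily close to $1$. After
proving this we shall compute $\omega_w$ for the two families of weights
studied in \cite{GB20}. As usual, $f\sim g$ means that $f/g\to1$.

\begin{definition}
A weight $w$ is \emph{rapidly varying} if all $w_k$ are positive and
$w_{\lceil\theta k\rceil}/w_k\to0$ as $k\to\infty$ for every $\theta>1$. For
$M>1$ and $n\in\N$ we put
\[
\chi_w(M,n)=\max_{t>0}\#\all{k\leq n}{t\leq w_k\leq Mt}\,.
\]
\end{definition}

The weights $w_k=\exp(-ak^\alpha)$ with $a,\alpha>0$ are rapidly varying.

\begin{lemma}\label{lem:rapid}
Let $w$ be rapidly varying. Then $\chi_w(M,n)=o(n)$ for every $M>1$.
Furthermore, $\bar w_n/w_n\to\infty$, and $\bar w$ is rapidly varying.
\end{lemma}

\begin{proof}
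Given $\theta>1$, choose $k_0$ such that $w_{\lceil\theta k\rceil}<w_k/M$ for
$k\geq k_0$. If $k_0\leq k\leq k'$ and $w_k,w_{k'}\in[t,Mt]$, then
$k'<\theta k$. Thus $\chi_w(M,n)\leq k_0+(\theta-1)n+1$, which proves the
first claim. The second follows from $\bar w_n/w_n\geq M^{1-\chi_w(M,n)/n}$.
For the third, let $l=\lceil\theta k\rceil$. Then
$\bar w_l^{\,l}\leq\bar w_k^{\,k}w_k^{\,l-k}$, so
$\bar w_l/\bar w_k\leq(w_k/\bar w_k)^{1-1/\theta}\to0$.
\end{proof}

\begin{theorem}\label{th:rapid}
Let $w$ be rapidly varying and let $\theta>1$. There is a constant $K\geq1$,
depending only on $w$ and $\theta$, such that for all $A\in U_w(H)$ and all
$z$ with $d=d(z,\sigma(A)\cup\{0\})>0$ we have
\[
\norm{R(A;z)}\leq K\max_{n\in\N}\frac{\theta^nW_n}{d^n}\,.
\]
\end{theorem}

\begin{proof}
Choose $\eta\in(0,\frac12)$ with $\e^{12\eta}\leq\theta$. We apply
Theorem~\ref{th:elsner} with $r=\abs z$, $b=\eta r$ and the least $n$ for which
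$\bar w_n\leq b$. Let
\[
m=\#\all k{w_k\geq r}\,,\qquad l=\#\all k{\bar w_k\geq(1-\eta)r}\,.
\]
Then $0\leq m\leq l\leq n-1$ and $n-1-l\leq\chi_{\bar w}(\eta^{-1},n)$.

The exponential factor in Theorem~\ref{th:elsner} is at most $\e^{8\eta n}$.
The ratio of $1+w_k/r$ to $\max\{1,w_k/r\}$ is at most $2$, and it is at most
$1+\eta$ unless $\eta r\leq w_k\leq r/\eta$. For $j>l$ we have
$\abs{z-\lambda_j(A)}\geq\eta r$ by (\ref{eq:weyl}). As $d\leq r$, the product
over the eigenvalues is thus at most $(r/d)^l\eta^{-(n-1-l)}$. Altogether,
\begin{align*}
\norm{R(A;z)}&\leq\e^{9\eta n}\,2^{\chi_w(\eta^{-2},n)}\,\eta^{-(n-1-l)}\,
\frac{w_1\cdots w_m\,r^{l-1-m}}{d^l}\\
&\leq K\e^{10\eta l}\,\frac{w_1\cdots w_m\,r^{l-1-m}}{d^l}\,,
\end{align*}
where
\[
K=\sup_{k\in\N}\ \e^{-\eta k}\,2^{\chi_w(\eta^{-2},k)}
\left(\e^{10\eta}/\eta\right)^{1+\chi_{\bar w}(\eta^{-1},k)}
\]
is finite by Lemma~\ref{lem:rapid}. If $m<l$, then $r\leq\e^{2\eta}\bar w_l$,
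so the last fraction is at most $\e^{2\eta l}W_l/d^l$. If $m=l$, it is at most
$W_{l+1}/d^{l+1}$. In either case the assertion follows.
\end{proof}

\begin{proposition}\label{prop:asymp}
Let $p,a,\alpha\in(0,\infty)$. The following hold as $\epsilon\downarrow0$.
\begin{itemize}
\item[(i)] If $w_k=k^{-1/p}$, then
$\omega_w(\epsilon)\sim(\e^{1/\e}/p)^{1/p}\abs{\log\epsilon}^{-1/p}$.
\item[(ii)] If $w_k=\exp(-ak^\alpha)$, then
\begin{equation}\label{eq:expo}
\log\omega_w(\epsilon)\sim-\frac{\alpha+1}\alpha\,
(\alpha a\gamma_\alpha)^{1/(\alpha+1)}\abs{\log\epsilon}^{\alpha/(\alpha+1)}\,,
\end{equation}
where
\[
\gamma_\alpha=\frac1{\alpha+1}
\left(1-\frac\alpha{(\alpha+1)^{1+1/\alpha}}\right).
\]
Moreover, $\epsilon/w_n\to0$ if $n$ is a maximising index for $\epsilon$.
\item[(iii)] If $w_k=\e^{-ak}$, then
$\omega_w(\epsilon)\sim\exp\bigl(-\sqrt{3a\abs{\log\epsilon}/2}\,\bigr)$.
\end{itemize}
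\end{proposition}

\begin{proof}
Write $\Lambda=\abs{\log\epsilon}$. By Lemma~\ref{lem:omega}~(iv), only the
behaviour of $W_n$ for large $n$ matters.

(i) Stirling's formula gives $\bar w_n\sim(\e/n)^{1/p}$, and so
\[
\frac1n\sum_{k<n}\log^+\frac{w_k}{\bar w_n}\to
\frac1p\int_0^{1/\e}\log\frac1{\e x}\,dx=\frac1{\e p}\,.
\]
Hence $W_n^{1/n}\sim(\e^{1+1/\e}/n)^{1/p}$. The claim follows, since
$\e^{-\Lambda/x}x^{-1/p}$ attains its maximum $(\e p\Lambda)^{-1/p}$ at
$x=p\Lambda$.

(ii) Here $-\log\bar w_n\sim an^\alpha/(\alpha+1)$, so
\[
-\log W_n\sim an^{\alpha+1}\int_0^1
\min\left\{x^\alpha,\frac1{\alpha+1}\right\}dx
=a\gamma_\alpha n^{\alpha+1}\,.
\]
Minimising $\Lambda/x+a\gamma_\alpha x^\alpha$ over $x>0$ gives
(\ref{eq:expo}). For a maximising index we have
$n^\alpha=O(\abs{\log\omega_w(\epsilon)})=o(\Lambda)$, whence
$\log(\epsilon/w_n)=an^\alpha-\Lambda\to-\infty$.

(iii) Now $-\log W_n=a\sum_{k<n}\min\{k,(n+1)/2\}=\frac38an^2+O(1)$. Therefore
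\[
-\log\omega_w(\epsilon)
=\min_{n\in\N}\left(\frac\Lambda n+\frac{3an}8\right)+o(1)
=\sqrt{3a\Lambda/2}+o(1)\,.\qedhere
\]
\end{proof}

\section{Bounds for the spectral distance}\label{sec:distance}

We now convert the resolvent bounds into perturbation bounds. To keep track of
multiplicities we use extended enumerations of eigenvalues, in the spirit of
Kato \cite{Kat87}.

\begin{definition}
An \emph{extended eigenvalue sequence} of a compact operator lists, in any
order, its non-zero eigenvalues with algebraic multiplicity together with
infinitely many zeros. The \emph{matching distance} of compact operators $A$
and $B$ is
\[
\Mdist(A,B)=\inf\,\sup_{k\in\N}\abs{\alpha_k-\beta_k}\,,
\]
where the infimum is over all extended eigenvalue sequences $(\alpha_k)$ of
$A$ and $(\beta_k)$ of $B$.
\end{definition}

Two such sequences of the same operator differ by a permutation, so $\Mdist$
satisfies the triangle inequality. If $\dim H=\infty$, then both spectra
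contain $0$, and $\Hdist(\sigma(A),\sigma(B))\leq\Mdist(A,B)$.

\begin{proposition}\label{prop:match}
Let $N=\dim H\leq\infty$, $A\in U_w(H)$, $B\in L(H)$ and
$\norm{A-B}\leq\epsilon$. Then
$\Hdist(\sigma(A),\sigma(B))\leq228\,\omega_{w,N}(\epsilon)$. If $B$ is
compact, the same bound holds for $\Mdist(A,B)$.
\end{proposition}

\begin{proof}
The case $\epsilon=0$ is trivial, and by Lemma~\ref{lem:omega}~(iii) we may
then assume that $\norm{A-B}<\epsilon$. For $0\leq\tau\leq1$ the spectrum of
$A_\tau=A+\tau(B-A)$ lies in $\sigma_\epsilon(A)$. If $G$ is a component of
this open set, its indicator function $1_G$ is holomorphic on
$\sigma_\epsilon(A)$. The Riesz projection $1_G(A_\tau)$ is therefore norm
continuous in $\tau$, and its rank is constant. In particular, $G$ meets
$\sigma(A)$ if and only if it meets $\sigma(B)$. The first assertion now
follows from Theorem~\ref{th:resolvent}~(ii).

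Let $B$ be compact. A component not containing $0$ contains the same finite
number of eigenvalues of $A$ and of $B$, and we pair these arbitrarily.
Infinitely many terms of each extended sequence remain. They lie in the
component containing $0$, or all vanish if there is no such component, and we
pair them arbitrarily too. Theorem~\ref{th:resolvent}~(ii) bounds the distance
within each pair.
\end{proof}

This brings us to the main theorem.

\begin{theorem}\label{th:main}
Let $w$ be a weight and let $\dim H=\infty$. Suppose that $A\in U_w(H)$,
$B\in L(H)$ and $\norm{A-B}\leq\epsilon$.
\begin{itemize}
\item[(i)] We have
\[
\hat d(\sigma(B),\sigma(A))\leq16\,\omega_w(\epsilon)\quad\text{and}\quad
\Hdist(\sigma(A),\sigma(B))\leq228\,\omega_w(\epsilon)\,.
\]
\item[(ii)] If $B$ is compact, then $\Mdist(A,B)\leq228\,\omega_w(\epsilon)$.
\item[(iii)] If $B\in U_w(H)$, then
$\Hdist(\sigma(A),\sigma(B))\leq16\,\omega_w(\epsilon)$ and
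\[
\Hdist(\sigma(A),\sigma(B))\leq\Mdist(A,B)
\leq1368\,\omega_w^\circ(\epsilon)\,.
\]
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $\epsilon>0$. Let $z\in\sigma(B)$ with $d=d(z,\sigma(A))>0$.
Since $0\in\sigma(A)$, it follows from (\ref{eq:BF}) and
Theorem~\ref{th:resolvent}~(i) that $d^n\leq16^n\epsilon W_n$ for some $n$.
This proves the first bound in (i) and, by symmetry, the first bound in (iii).
The rest of (i), and (ii), are contained in Proposition~\ref{prop:match}.

It remains to bound $\Mdist(A,B)$ in (iii). If $w_1\leq\epsilon$, we pair every
non-zero eigenvalue with a zero and get
$\Mdist(A,B)\leq w_1\leq\omega_w^\circ(\epsilon)$. Otherwise choose $m$ with
$w_m>\epsilon\geq w_{m+1}$ and put $t=w_{m+1}$. The Schmidt representations of
$A$ and $B$ provide orthogonal projections $P$ and $Q$ of rank $m$ with
$\norm{A-PA}\leq t$ and $\norm{B-BQ}\leq t$. We move along the chain
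\[
A\,,\quad PA\,,\quad PBQ\,,\quad BQ\,,\quad B\,.
\]
By Proposition~\ref{prop:match} and Lemma~\ref{lem:omega}~(ii), each of
$\Mdist(A,PA)$ and $\Mdist(B,BQ)$ is at most
\[
228\,\omega_w(t)=228\,\omega_{w,m+1}(t)\leq228\,\omega_w^\circ(\epsilon)\,.
\]
Next, $\norm{PA-PBQ}$ and $\norm{BQ-PBQ}$ are at most $\epsilon+t\leq2\epsilon$.
The non-zero eigenvalues of $PA$ and $PBQ$, with multiplicities, are those of
their compressions to $PH$. Similarly, those of $BQ$ and $PBQ$ are those of
their compressions to $QH$. The compressions of $PA$ and $BQ$ lie in $U_w(PH)$
and $U_w(QH)$, respectively. By Proposition~\ref{prop:match} in dimension $m$,
each of $\Mdist(PA,PBQ)$ and $\Mdist(BQ,PBQ)$ is thus at most
\[
228\,\omega_{w,m}(2\epsilon)\leq456\,\omega_{w,m}(\epsilon)
\leq456\,\omega_w^\circ(\epsilon)\,.
\]
Adding the four bounds finishes the proof.
\end{proof}

\begin{remark}\label{rem:compare}\
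\begin{itemize}
\item[(i)] The two moduli can differ in order. If $w=(1,0,0,\ldots)$ and
$\epsilon\leq1$, then $\omega_w(\epsilon)=\sqrt\epsilon$ while
$\omega_w^\circ(\epsilon)=\epsilon$.

\item[(ii)] For $w_k=\exp(-ak^\alpha)$, the bounds of \cite[Theorem~6.2]{GB20},
\cite[Theorem~4.2]{Ban08} and \cite[Theorem~4.3]{BG15} satisfy (\ref{eq:expo})
with $\gamma_\alpha$ replaced by
\[
\frac{4^{-\alpha}}{(\alpha+1)^2}\,,\qquad
\frac{(1+(\alpha+1)^{1/\alpha})^{-\alpha}}{\alpha+1}\,,\qquad
\frac{2^{-\alpha}}{\alpha+1}\,,
\]
respectively. The third number is the largest, and it is always smaller than
$\gamma_\alpha$. Indeed, $(\alpha+1)\gamma_\alpha$ exceeds both $1-\alpha/2$
and $1/(\alpha+1)$, and these are at least $2^{-\alpha}$ for $\alpha\leq1$ and
for $\alpha\geq1$, respectively. For $\alpha=1$ the three numbers are
$\frac1{16}$, $\frac16$ and $\frac14$, whereas $\gamma_1=\frac38$.

The third number is computed directly from the bound of \cite{BG15}, which is
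the solution $h$ of $\epsilon h^{-1}\prod_k(1+w_k/h)^2=1$. The asymptotic
formula printed in Section~5 of the arXiv version of that paper has $2a$ where
this computation gives $2^{-\alpha}a$. The printed value is incompatible with
Theorem~\ref{th:sharp} below and appears to be a misprint.

\item[(iii)] For $w_k=k^{-1/p}$, the order $\abs{\log\epsilon}^{-1/p}$ was
already obtained in \cite[Remark~6.4]{GB20}. Theorem~\ref{th:sharp} shows that
this order is optimal and that, up to an absolute factor, the correct
coefficient is $(\e^{1/\e}/p)^{1/p}$, compared with $(4\e/p)^{1/p}$ there. We
do not determine the exact coefficient in this case.
\end{itemize}
\end{remark}

\section{Sharpness of the bounds}\label{sec:sharp}

Weighted shifts account only for the products $w_1\cdots w_{n-1}$, which can be
much smaller than $W_n$. To reach $W_n$ we shall use matrices with a single
eigenvalue, almost as large as (\ref{eq:weyl}) permits. For an upper triangular
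$n\times n$ matrix $T$ and for $x>0$, write
\[
\Pi(T)=\prod_{k=1}^{n-1}\abs{T_{k,k+1}}\,,\qquad
g(x)=1-\min\{x,1/x\}^2\,.
\]
The construction in the following proof is that of \cite{JHL05}.

\begin{lemma}\label{lem:gmd}
Let $n\geq2$, let $v_1,\ldots,v_n>0$ and put $c_k=v_1\cdots v_k$. Suppose that
$c_n=1$ and that $(c_k-1)(v_{k+1}-1)<0$ for $1\leq k<n$. Then there is an upper
triangular matrix $T$ with unit diagonal and singular values $v_1,\ldots,v_n$,
in some order, such that
\[
\Pi(T)\geq\prod_{k=1}^n\max\{v_k,1\}\,
\prod_{k=1}^{n-1}g(v_{k+1})\sqrt{g(c_k)}\,.
\]
\end{lemma}

\begin{proof}
Starting from $T_1=(v_1)$, we construct upper triangular $k\times k$ matrices
$T_k$ with diagonal $(1,\ldots,1,c_k)$ and singular values $v_1,\ldots,v_k$.
Given $T_k$ with $k<n$, write $c=c_k$ and $v=v_{k+1}$, and define
$\xi=\xi_k>0$ and $\zeta>0$ by
\[
\xi^2=\frac{1-v^2}{c^2-v^2}\,,\qquad\zeta^2=\frac{c^2-1}{c^2-v^2}\,.
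\]
Then $\xi^2+\zeta^2=c^2\xi^2+v^2\zeta^2=1$, and
\[
\begin{pmatrix}c\xi&v\zeta\\-v\zeta&c\xi\end{pmatrix}
\begin{pmatrix}c&0\\0&v\end{pmatrix}
\begin{pmatrix}\xi&-\zeta\\\zeta&\xi\end{pmatrix}
=\begin{pmatrix}1&y_k\\0&cv\end{pmatrix},\qquad y_k^2=(c^2-1)(1-v^2)\,.
\]
We obtain $T_{k+1}$ by applying these two rotations to the last two rows and
the last two columns of $T_k\oplus(v)$. This creates the entry $y_k$ in
position $(k,k+1)$, multiplies the entry in position $(k-1,k)$ by $\xi_k$ if
$k\geq2$, and leaves the rest of the superdiagonal unchanged. Hence $T=T_n$
satisfies
\[
\Pi(T)=\abs{y_1}\prod_{k=2}^{n-1}\xi_k\abs{y_k}\,.
\]
Exactly one of $c$ and $v$ exceeds $1$, so
$\lvert c^2-v^2\rvert\leq\max\{c,1\}^2\max\{v,1\}^2$. Therefore
\[
\abs{y_k}=\max\{c,1\}\max\{v,1\}\sqrt{g(c)g(v)}\,,\qquad
\xi_k\geq\frac{\sqrt{g(v)}}{\max\{c,1\}}\,.
\]
Since $c_1=v_1$ and $g\leq1$, the assertion follows.
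\end{proof}

To make use of the lemma we must keep the numbers $v_k$ and $c_k$ away from
$1$. This is achieved by rounding and reordering the weight.

\begin{proposition}\label{prop:extremal}
Let $w$ be a weight and let $q>1$. For every $n\geq2$ with $w_n>0$ there is an
upper triangular $A_n\in U_w(\C^n)$ with all diagonal entries equal to
$q^{-5}\bar w_n$ and
\begin{equation}\label{eq:Pi}
\Pi(A_n)\geq\left(q^{-5}(1-q^{-2})^{3/2}\right)^{n-1}W_n\,.
\end{equation}
If $w$ is rapidly varying, these matrices can be chosen so that, in addition,
\begin{equation}\label{eq:Pirapid}
\liminf_{n\to\infty}\,(\Pi(A_n)/W_n)^{1/n}\geq q^{-5}\,.
\end{equation}
\end{proposition}

\begin{proof}
Write $w_k=q^{2x_k}\bar w_n$ for $k\leq n$, and let $X_k=x_1+\cdots+x_k$. The
$x_k$ are non-increasing and $X_0=X_n=0$. The integers
$j_k'=\lceil X_k\rceil-\lceil X_{k-1}\rceil$ have sum zero, and they satisfy
$j_1'\geq0$ and $\abs{j_k'-x_k}<1$. With $x^+=\max\{x,0\}$ we also have
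$\sum_k(j_k')^+\geq\max_kX_k=\sum_kx_k^+$. Replace the zeros among
$j_2',\ldots,j_n'$ by $-1,1,-1,\ldots$ in turn, and add $1$ to $j_1'$ if their
number is odd. This produces integers $j_1\geq0$ and $j_2,\ldots,j_n\neq0$ with
\begin{equation}\label{eq:j}
\sum_kj_k=0\,,\qquad\abs{j_k-x_k}<2\,,\qquad\sum_kj_k^+\geq\sum_kx_k^+\,.
\end{equation}

We rearrange them into a sequence $i_1,\ldots,i_n$ with partial sums $J_k$,
beginning with $i_1=j_1$. After $k<n$ terms have been chosen, call an unused
term \emph{admissible} if it is negative and $J_k\geq0$, or if it is positive
and $J_k<0$. Admissible terms exist, because the unused terms are non-zero and
have sum $-J_k$. Let $i_{k+1}$ be an admissible term for which $\abs{J_{k+1}}$
is largest. Now put
\[
v_1=q^{2i_1+1}\,,\qquad v_k=q^{2i_k}\quad(1<k<n)\,,\qquad v_n=q^{2i_n-1}\,.
\]
Then $c_n=1$. For $1\leq k<n$ we have $c_k=q^{2J_k+1}$, and $v_{k+1}-1$ has the
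sign of $i_{k+1}$. Thus Lemma~\ref{lem:gmd} applies and yields a matrix $T$. We
set $A_n=q^{-5}\bar w_nT$.

By (\ref{eq:j}), the singular value of $T$ arising from $j_k$ is at most
$q^{2x_k+5}=q^5w_k/\bar w_n$, so $A_n\in U_w(\C^n)$. Since $i_1\geq0$,
(\ref{eq:j}) also gives
\[
\prod_k\max\{v_k,1\}\geq q^{2\sum_kx_k^+}=W_n/\bar w_n^{\,n-1}\,.
\]
Consequently,
\begin{equation}\label{eq:Pig}
\Pi(A_n)\geq q^{-5(n-1)}\,W_n\prod_{k=1}^{n-1}g(v_{k+1})\sqrt{g(c_k)}\,.
\end{equation}
Each argument of $g$ here is a power of $q$ with non-zero integer exponent, so
each value of $g$ is at least $1-q^{-2}$. This proves (\ref{eq:Pi}).

Suppose now that $w$ is rapidly varying, and fix $L\in\N$. By (\ref{eq:j}), an
interval of length $2L$ contains at most $\chi=\chi_w(q^{4L+8},n)$ of the terms
$j_k$. If $\abs{J_{k+1}}\leq L$, then all terms admissible at that step lie in
$[-J_k-L,-J_k+L]$, so at most $\chi$ terms of that sign were still unused. This
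can therefore happen at most $\chi$ times for each sign. It follows that
$\abs{J_k}>L$ and $\abs{i_{k+1}}>L$ for all but at most $3\chi+1$ of the indices
$k<n$. Whenever both inequalities hold, $g(c_k)$ and $g(v_{k+1})$ are at least
$1-q^{-4L}$. Since $\chi=o(n)$ by Lemma~\ref{lem:rapid}, we deduce from
(\ref{eq:Pig}) that the lower limit in (\ref{eq:Pirapid}) is at least
$q^{-5}(1-q^{-4L})^{3/2}$. Letting $L\to\infty$ completes the proof.
\end{proof}

We can now determine the functions $\hat\Delta_w$ and $\Delta_w$ defined in the
introduction.

\begin{theorem}\label{th:sharp}
Let $w$ be a weight and let $\dim H=\infty$.
\begin{itemize}
\item[(i)] For every $\epsilon>0$,
\[
\tfrac1{16}\,\omega_w(\epsilon)\leq\hat\Delta_w(\epsilon)
\leq16\,\omega_w(\epsilon)\,,\qquad
\tfrac1{32}\,\omega_w^\circ(\epsilon)\leq\Delta_w(\epsilon)
\leq1368\,\omega_w^\circ(\epsilon)\,.
\]
\item[(ii)] If $w$ is rapidly varying, then
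$\hat\Delta_w(\epsilon)\sim\omega_w(\epsilon)$ as $\epsilon\downarrow0$.
\item[(iii)] If $w_k=\exp(-ak^\alpha)$ with $a,\alpha>0$, then also
$\Delta_w(\epsilon)\sim\omega_w(\epsilon)$ as $\epsilon\downarrow0$. In
particular, (\ref{eq:geometric}) holds.
\end{itemize}
\end{theorem}

\begin{proof}
Let $n\in\N$ and $\delta>0$ be such that $x=(\delta W_n)^{1/n}>0$, and let $m$
be as in (\ref{eq:m}). We first describe two pairs $A,B$ with $A\in U_w(H)$ and
$\norm{A-B}\leq\delta$. Each pair acts on a subspace of dimension at most $n$
and is extended by zero to $H$. If $w_n>0$, both pairs therefore satisfy
\begin{equation}\label{eq:both}
(1+\delta/w_n)^{-1}A,\ (1+\delta/w_n)^{-1}B\in U_w(H)\,.
\end{equation}

For the \emph{first pair}, let $e_1,\ldots,e_{m+1}$ be orthonormal. Put
$Ae_k=Be_k=w_ke_{k+1}$ for $k\leq m$, and $Ae_{m+1}=0$, $Be_{m+1}=\delta e_1$.
Then $\sigma(A)=\{0\}$, and $B$ has spectral radius
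$(\delta w_1\cdots w_m)^{1/(m+1)}$. If $\bar w_n\leq Mx$, or if $n=1$, it
follows from (\ref{eq:m}) that
\begin{equation}\label{eq:first}
\hat d(\sigma(B),\sigma(A))\geq M^{-(n-1-m)/(m+1)}\,x\,.
\end{equation}

For the \emph{second pair}, suppose that $n\geq2$ and $w_n>0$. Let $A_n$ be as
in Proposition~\ref{prop:extremal}, let $\lambda=q^{-5}\bar w_n$, and let $E$ be
the matrix whose only non-zero entry is a $1$ in position $(n,1)$. Expansion
along the first column gives
$\abs{\det(A_n+\delta E-\lambda I)}=\delta\,\Pi(A_n)$. The spectral radius of
$A_n+\delta'E-\lambda I$ is thus at least $(\delta\,\Pi(A_n))^{1/n}$ for
$\delta'=\delta$, and it vanishes for $\delta'=0$. By continuity, it equals
$\min\{(\delta\,\Pi(A_n))^{1/n},\lambda/2\}$ for some $\delta'\in[0,\delta]$.
Take $A=A_n\oplus0$ and $B=(A_n+\delta'E)\oplus0$. Since
$\sigma(A)=\{0,\lambda\}$,
\begin{equation}\label{eq:second}
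\hat d(\sigma(B),\sigma(A))\geq
\min\left\{(\Pi(A_n)/W_n)^{1/n}\,x,\ \tfrac12q^{-5}\bar w_n\right\}.
\end{equation}

(i) The upper bounds are contained in Theorem~\ref{th:main}. If $n=1$ or
$\bar w_n\leq x$, use (\ref{eq:first}) with $M=1$. Otherwise use
(\ref{eq:second}) with $q=\sqrt2$, for which (\ref{eq:Pi}) reads
$\Pi(A_n)\geq16^{-(n-1)}W_n$. In both cases
$\hat d(\sigma(B),\sigma(A))\geq x/16$. Taking $\delta=\epsilon$ and maximising
over $n$ gives the lower bound for $\hat\Delta_w$. Taking
$\delta=\min\{\epsilon,w_n\}$ and using (\ref{eq:both}) gives the lower bound
for $\Delta_w$.

(ii) By (\ref{eq:BF}) and Theorem~\ref{th:rapid}, for every $\theta>1$ there is
$K$ with $\hat\Delta_w(\epsilon)\leq\theta\,\omega_w(K\epsilon)$. In view of
Lemma~\ref{lem:omega}~(iv), this shows that
$\limsup_{\epsilon\downarrow0}\hat\Delta_w(\epsilon)/\omega_w(\epsilon)\leq1$.

For the lower bound, fix $q>1$ and put $M=2q^5$. Let $\delta=\epsilon$ and let
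$n$ be a maximising index, so that $x=\omega_w(\epsilon)$ and $n\to\infty$ as
$\epsilon\downarrow0$. If $\bar w_n>Mx$, then by (\ref{eq:second}) and
(\ref{eq:Pirapid}) the second pair has spectral variation at least
$(q^{-5}-o(1))x$.

If $\bar w_n\leq Mx$, we claim that $n-m=o(n)$. We may suppose that $m\leq n-2$.
Since $\epsilon W_{n-1}\leq x^{n-1}$ and
$W_{n-1}\geq w_1\cdots w_m\bar w_{n-1}^{\,n-2-m}$, we have
\[
\frac{\bar w_n}M\leq x\leq\frac{W_n}{W_{n-1}}
\leq\bar w_n\left(\frac{\bar w_n}{\bar w_{n-1}}\right)^{n-2-m}
=\bar w_n\left(\frac{w_n}{\bar w_n}\right)^{(n-2-m)/(n-1)}.
\]
As $w_n/\bar w_n\to0$ by Lemma~\ref{lem:rapid}, the claim follows. By
(\ref{eq:first}), the first pair then has spectral variation at least
$(1-o(1))x$. Letting $q\downarrow1$ proves (ii).

(iii) By symmetry, $\Delta_w\leq\hat\Delta_w$. For the pairs used in (ii) we
have $\delta/w_n\to0$ by Proposition~\ref{prop:asymp}~(ii), so the lower bound
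follows from (\ref{eq:both}). Formula (\ref{eq:geometric}) is now a consequence
of Proposition~\ref{prop:asymp}~(iii).
\end{proof}

\section{An application to nearly normal operators}

The bound of \cite{GB20} improves as the operator approaches normality. Our
estimates acquire the same feature when they are inserted into Henrici's
argument, as it is used in \cite{Ban04,GB20}. By \cite[Theorem~3.2]{Ban04},
every compact $A$ has a \emph{Schur decomposition} $A=D+V$. Here $D$ and $V$ are
compact, $D$ is normal with $\sigma(D)=\sigma(A)$, and $V$ and $R(D;z)V$ are
quasi-nilpotent for all $z\in\rho(A)$.

\begin{theorem}\label{th:normal}
Let $A=D+V$ be a Schur decomposition, and let $v$ be a weight with
$V\in U_v(H)$. If $B\in L(H)$ and $\norm{A-B}\leq\epsilon$, then
\[
\hat d(\sigma(B),\sigma(A))\leq\min\{16\,\omega_v(\epsilon),\ \epsilon+v_1\}\,.
\]
\end{theorem}

\begin{proof}
Let $z\in\sigma(B)$ with $d=d(z,\sigma(A))>0$. Since $D$ is normal,
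$\norm{R(D;z)}=1/d$. Applying (\ref{eq:BF}) to $D$ and $B$ gives
$d\leq\epsilon+v_1$. The operator $Y=R(D;z)V$ is quasi-nilpotent and lies in
$U_{v/d}(H)$. By Theorem~\ref{th:resolvent}~(i) at the point $1$,
\[
\norm{R(A;z)}=\lVert(I-Y)^{-1}R(D;z)\rVert
\leq\frac1d\max_{n\in\N}16^nW_n(v/d)
=\max_{n\in\N}\frac{16^nW_n(v)}{d^n}\,.
\]
Together with (\ref{eq:BF}), this yields $d\leq16\,\omega_v(\epsilon)$.
\end{proof}

\begin{remark}
Let $A\in U_w(H)$ be non-normal. Its $w$-departure from normality $\nu_w(A)$ is
defined in \cite{GB20} as the infimum of those $\nu$ for which some Schur
decomposition has $V\in U_{\nu\dot{\bar w}}(H)$. Put $v=\nu_w(A)\dot{\bar w}$.
Since $\omega_{\theta v}\leq\theta\omega_v$ for $\theta>1$, the conclusion of
Theorem~\ref{th:normal} holds for this $v$. The bound in
\cite[Theorem~6.2]{GB20} is the solution $h$ of
$\epsilon h^{-1}F_v(h^{-1})=1$, where
\[
F_v(r)=(1+rv_1)\Bigl(1+\sum_{k=1}^\infty(v_1\cdots v_k)^2(Cr)^{2k}\Bigr)
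\]
and $C\geq\pi/2$ is a constant. By Lemma~\ref{lem:omega}~(v), the coefficient of
$r^{n-1}$ in $F_v$ is at least $W_n(v)$, and so $\omega_v(\epsilon)\leq h$. Thus
Theorem~\ref{th:normal} recovers that bound in every instance up to the factor
$16$, and it too reduces to the sharp bound $\epsilon$ as $\nu_w(A)\to0$.
\end{remark}

\end{document}
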